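\documentclass[a4paper,leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\vphi}{\varphi}
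\newcommand{\veps}{\varepsilon}
\newcommand{\Cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{red}}}
\newcommand{\Cess}{\mathrm{C}^*_{\mathrm{ess}}}
\newcommand{\Cc}{\mathrm{C}_{\mathrm{c}}}
\newcommand{\Co}{\mathrm{C}_0}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the simplicity criterion for\\
essential groupoid C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kennedy, Kim, Li, Raum and Ursu characterised simplicity and the ideal
  intersection property of essential groupoid \Cstar-algebras by the absence
  of essentially confined amenable sections of isotropy groups.  We give a
  short proof based on the extreme points of one minimal convex bundle of
  means.  It uses neither injective envelopes nor a reduction to Hausdorff
  groupoids or to compact unit spaces.  It applies to all $\sigma$-compact
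  \'etale groupoids, topologically transitive or not, and to all \'etale
  groupoids once amenability is replaced by relative amenability.  This
  replacement is necessary: we construct a minimal Hausdorff groupoid, not
  $\sigma$-compact, for which the criterion fails as originally stated.
\end{abstract}

\section{Introduction}

Many \Cstar-algebras are built from \'etale groupoids, and one would like to
decide their simplicity by looking at the groupoid.  For a discrete group,
Kennedy \cite{Ken20}, building on \cite{KK17,BKKO17}, showed that the reduced
\Cstar-algebra is simple exactly when no amenable subgroup is confined, that
is, when the trivial subgroup is a limit of conjugates of each amenable
subgroup.  After work of Kawabe on group actions \cite{Kaw17} and of Borys on
Hausdorff groupoids \cite{Bor19}, this criterion was extended by Kennedy, Kim,
Li, Raum and Ursu \cite{KKLRU} to the essential \Cstar-algebra $\Cess(\cG)$ of
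a possibly non-Hausdorff \'etale groupoid.  In this article we give a short
proof of their theorem and determine in which generality it holds.

\begin{introtheorem}[See Theorem~\ref{thm:main} and
  Proposition~\ref{prop:simple}]
  \label{thmA}
  Let $\cG$ be an \'etale groupoid with locally compact Hausdorff unit space.
  Suppose that countably many open bisections cover $\cG$, as is the case if
  $\cG$ is $\sigma$-compact.  Then $\Cess(\cG)$ has the ideal intersection
  property if and only if no amenable section of isotropy groups is
  essentially confined.  It is simple if and only if, in addition, $\cG$ is
  minimal.  Both ``only if'' statements hold without the countability
  assumption.
\end{introtheorem}

This contains the $\sigma$-compact cases of \cite[Theorems A and B]{KKLRU} and
removes the assumption of topological transitivity from the second.  (That
theorem asks only for $\sigma$-compactness after a unit at infinity is added,
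which still gives a countable cover by open bisections.)

In \cite{KKLRU} the criterion is also stated without countability, for
Hausdorff groupoids and, in the case of simplicity, for groupoids with compact
unit space.  We do not prove the ``if'' direction in that generality, because
it is false.

\begin{introtheorem}[See Theorem~\ref{thm:example}]
  \label{thmB}
  There is a minimal Hausdorff \'etale groupoid $\cG$ over the Cantor set which
  has no essentially confined amenable section of isotropy groups, and for
  which $\Cess(\cG) = \Cred(\cG)$ is not simple.
\end{introtheorem}

The discrepancy comes from one step in the proof of
\cite[Proposition 6.6]{KKLRU}, discussed in Remark~\ref{rem:gap}.  To repair
the statement, call a subgroup of the isotropy group at $x$ \emph{relatively
amenable} if it fixes a mean on $\cG$ carried by the arrows whose range is
arbitrarily close to $x$ (Definition~\ref{def:relative}).  The criterion then
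holds with no extra hypothesis on the groupoid.

\begin{introtheorem}[See Theorem~\ref{thm:main} and
  Proposition~\ref{prop:simple}]
  \label{thmC}
  Let $\cG$ be any \'etale groupoid with locally compact Hausdorff unit space.
  Then $\Cess(\cG)$ has the ideal intersection property if and only if no
  relatively amenable section of isotropy groups is essentially confined.  It
  is simple if and only if, in addition, $\cG$ is minimal.
\end{introtheorem}

Let us compare the proofs.  The argument of \cite{KKLRU} develops a new
category of $\cG$-\Cstar-algebras and constructs an injective envelope in it,
whose spectrum is the Furstenberg boundary.  It then uses extremal
disconnectedness of the boundary, an inclusion theorem for essential
\Cstar-algebras, a Hausdorff quotient of the boundary groupoid, equivariant
pseudo-expectations and a compactification of the unit space.
Brix--Gonzales--Hume--Li \cite[Theorem E]{BGHL25} simplified this by reducing
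the ideal intersection property to the Hausdorff case, for groupoids covered by
countably many open bisections.  The Hausdorff case itself continued to rest on
the injective envelope.

We need none of these constructions.  We take a minimal invariant bundle $K$ of
compact convex sets of means on $\cG$, and let $Y$ be the set of extreme points
of its fibres.  Taking barycentres shows that an invariant convex bundle of
states contains, for each $m \in Y$, a state concentrated at $m$
(Proposition~\ref{prop:concentration}).  For the states annihilating an ideal,
this gives one implication.  For the states annihilating the functions that
vanish on the unit space, it gives the other.  Singular elements are handled by
using only means that ignore meagre sets of units.  Countability enters once,
in a Baire category argument which passes from relative amenability to
amenability.

Several of these ideas are taken from the case of groups.  Obtaining boundaries
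from extreme points of minimal convex sets goes back to Furstenberg and Glasner
\cite{Gla76}.  Contracting a state to a boundary point is the method of
\cite{Haa15,BKKO17,Ken20}.  Proposition~\ref{prop:forward} adapts the comparison
of amenable subgroups with boundary stabilisers from \cite{Ken20,LBMB18} and the
argument on quasi-regular representations in \cite[Section 3]{BKKO17}.  The
action of a groupoid on states, and equivariant maps such as $\kappa_0$ below,
appear in \cite[Section 4]{KKLRU}.  Relative amenability is modelled on the
notion of Caprace--Monod \cite{CM14} for locally compact groups.
Lemma~\ref{lem:generic} is akin to results of Christensen--Neshveyev
\cite{CN23} on the generic equality of exotic and reduced norms on isotropy
group algebras.  The example behind Theorem~\ref{thmB} is inspired by the group
bundles of \cite{HLS02} and \cite[Remark 6.3]{KKLRU}.  Boldrini \cite{Bol26}
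had already shown that, even in a minimal groupoid, a limit of amenable
isotropy subgroups need not be amenable.

\subsection*{Organisation of the article}

Section~\ref{sec:prelim} fixes notation and restates confinement in terms of
compact sets.  Section~\ref{sec:bundle} constructs $K$ and $Y$.
Theorems~\ref{thmA} and~\ref{thmC} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thmB} in Section~\ref{sec:example}.  No result of \cite{KKLRU} is
used, and we do not revisit its results on pseudo-expectations and Powers
averaging.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Groupoids and their C$^*$-algebras}

Throughout, $\cG$ is an \'etale groupoid whose unit space $X$ is non-empty,
locally compact and Hausdorff, and $\ol{X}$ is the closure of $X$ in $\cG$.  We
write $\cG_x = s^{-1}(x)$, $\cG^x = r^{-1}(x)$ and
$\cG_x^x = \cG_x \cap \cG^x$.  The letter $U$ always denotes an open bisection.
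Functions in $\Cc(U)$ are extended by zero to $\cG$, and together they span the
convolution algebra $\cC(\cG)$.

A \emph{$\cG$-set} is a set $\Omega$ with a map $p \colon \Omega \to X$, not
necessarily surjective, and an action $(g,\omega) \mapsto g\omega$ defined for
$s(g) = p(\omega)$.  Equivariant maps are required to commute with $p$.  We put
$\Omega^V = p^{-1}(V)$ and $\Omega^x = p^{-1}(x)$, and write $\Stab(\omega)$ for
the stabiliser of $\omega$.  The groupoid itself is a $\cG$-set under left
multiplication, with $p = r$.

For $\omega \in \Omega^{s(U)}$ let $U\omega = g\omega$, where $g$ is the element
of $U$ with source $p(\omega)$.  Let $v_U$ be the partial isometry on
$\ell^2(\Omega)$ which sends $\delta_\omega$ to $\delta_{U\omega}$ for these
$\omega$ and to zero otherwise.  There is a $*$-representation $\pi_\Omega$ of
$\cC(\cG)$ on $\ell^2(\Omega)$ given by
\[
  \pi_\Omega(a)\delta_\omega
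  = \sum_{g \in \cG_{p(\omega)}} a(g)\,\delta_{g\omega}.
\]
For $u \in \Cc(U)$ we have $\pi_\Omega(u) = v_U\,(u_0 \circ p)$, where
$u_0 = u \circ (s|_U)^{-1} \in \Cc(X)$ and $\ell^\infty(\Omega)$ acts by
multiplication.

The reduced \Cstar-algebra $\Cred(\cG) \subseteq \cB(\ell^2(\cG))$ is the
closure of $\pi_\cG(\cC(\cG))$, and we omit $\pi_\cG$ from the notation.  For
$a \in \Cred(\cG)$ and $x \in X$ put
$E(a)(x) = \langle a\delta_x, \delta_x \rangle$, so that $E(a) = a|_X$ for
$a \in \cC(\cG)$.  The \emph{essential \Cstar-algebra} of Kwa\'sniewski--Meyer
\cite[Section 4]{KM21} is the quotient $\Cess(\cG) = \Cred(\cG)/J$ by the closed
ideal
\[
  J = \{a \in \Cred(\cG) \mid
  E(a^*a) \text{ vanishes outside a meagre subset of } X\}.
\]
This ideal is zero if $\cG$ is Hausdorff.  By Baire's theorem $\Co(X)$ embeds
in $\Cess(\cG)$.  The \emph{ideal intersection property} means that every
non-zero closed ideal of $\Cess(\cG)$ contains a non-zero element of $\Co(X)$.

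\begin{remark}
  \label{rem:gns}
  For $\omega \in \Omega$, the vector $\delta_\omega$ is cyclic for the
  subrepresentation of $\pi_\Omega$ on $\ell^2(\cG\omega)$, with vector
  functional
  \[
    \chi_\omega(a) = \sum_{h \in \Stab(\omega)} a(h).
  \]
  So if every $\chi_\omega$ comes from a state on $\Cess(\cG)$, then
  $\pi_\Omega$ defines a representation of $\Cess(\cG)$, namely a direct sum of
  GNS representations.
\end{remark}

\subsection{Groupoid actions on states and means}
\label{sec:states}

Let $\Omega$ be a $\cG$-set, and let $\vphi$ be either a state on
$\cB(\ell^2(\Omega))$ or a \emph{mean} on $\Omega$, that is, a state on
$\ell^\infty(\Omega)$.  We write $\vphi(A) = \vphi(\one_A)$ for
$A \subseteq \Omega$.  By the Cauchy--Schwarz inequality,
\begin{equation}
  \label{eq:cs}
  \vphi(A) = 1 \quad\text{implies}\quad
  \vphi(T) = \vphi(\one_A T) = \vphi(T\one_A) \quad\text{for all } T.
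\end{equation}
We say that $\vphi$ \emph{lies over} $x \in X$, and write $p(\vphi) = x$, if
$\vphi(\Omega^V) = 1$ for every neighbourhood $V$ of $x$.  By Urysohn's lemma,
this is equivalent to $\vphi(f \circ p) = f(x)$ for all $f \in \Co(X)$.  In that
case \eqref{eq:cs} gives
\begin{equation}
  \label{eq:module}
  \vphi((f \circ p)T) = \vphi(T(f \circ p)) = f(x)\vphi(T).
\end{equation}

Let $\cS(\Omega)$ and $\cM(\Omega)$ be the sets of states on
$\cB(\ell^2(\Omega))$ and of means on $\Omega$, respectively, that lie over some
point.  They carry the weak* topology.  The description by $\Co(X)$ shows that
$p$ is continuous on both spaces and that preimages of compact sets are compact.

If $\vphi$ lies over $s(g)$, choose $U \ni g$ and $u \in \Cc(U)$ with
$u(g) = 1$, and put
\begin{equation}
  \label{eq:action}
  (g\vphi)(T) = \vphi(v_U^* T v_U) = \vphi(\pi_\Omega(u)^* T \pi_\Omega(u)).
\end{equation}
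The second equality follows from \eqref{eq:module}.  The choice of $U$ is
irrelevant by \eqref{eq:cs}, since $v_U$ and $v_{U'}$ agree on
$\ell^2(\Omega^{s(U \cap U')})$.  Clearly $g\vphi$ lies over $r(g)$.  As
$v_U v_{U'} = v_{UU'}$, both $\cS(\Omega)$ and $\cM(\Omega)$ become $\cG$-sets.
Each map $\vphi \mapsto U\vphi$ is continuous on its domain and affine on
fibres.

\begin{definition}
  \label{def:relative}
  A subgroup $H \leq \cG_x^x$ is \emph{relatively amenable} if it fixes a point
  of $\cM(\cG)^x$.
\end{definition}

Amenable subgroups are relatively amenable, because $\cM(\cG)^x$ is a non-empty
compact convex set.  We will use invariant means through Day's convexity
argument \cite{Day57}.

\begin{lemma}
  \label{lem:day}
  Every $m \in \cM(\cG)$ is the weak* limit of a net $(\eta_i)$ of finitely
  supported probability measures on $\cG$ such that
  $\|v_U\eta_i - \eta_i\|_1 \to 0$ for every $U$ that meets $\Stab(m)$.
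\end{lemma}
\begin{proof}
  Let $\cF$ be a finite set of such bisections and $O$ a convex weak*
  neighbourhood of $m$ in $\ell^\infty(\cG)^*$.  The finitely supported
  probability measures $\eta$ are weak* dense among all means.  As
  $\eta \to m$, we have
  $(v_U\eta - \eta)(f) \to m(v_U^* f v_U) - m(f) = 0$ for $U \in \cF$ and
  $f \in \ell^\infty(\cG)$.  So the tuples $(v_U\eta - \eta)_{U \in \cF}$ with
  $\eta \in O$ form a convex subset of $\ell^1(\cG)^{\cF}$ whose weak closure
  contains $0$.  By the Hahn--Banach theorem, so does its norm closure.
\end{proof}

\subsection{Essentially confined sections}

The Fell topology on the closed subsets of $\cG$ is generated by the conditions
of meeting a given open set and of missing a given compact set.  Subgroups of
isotropy groups are closed in $\cG$, since each $\cG_x$ is closed and discrete.

\begin{definition}[{\cite[Definition 7.1]{KKLRU}}]
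  A \emph{section of isotropy groups} is a family $\Lambda = (H_x)_{x \in \fX}$
  of subgroups $H_x \leq \cG_x^x$, indexed by a dense set $\fX \subseteq X$.
  For $g \in s^{-1}(\fX)$ we call $gH_{s(g)}g^{-1}$ a \emph{conjugate of
  $\Lambda$ over $r(g)$}.  The section is \emph{essentially confined} if there
  is $x \in X$ such that no subgroup of $\cG_x^x$ contained in $\ol{X}$ is a
  Fell limit of conjugates of $\Lambda$.
\end{definition}

A section is called (relatively) amenable if all its members are.  We only use
confinement in the following form.

\begin{lemma}
  \label{lem:confined}
  A section $\Lambda$ is essentially confined if and only if there are a
  non-empty open set $V \subseteq X$ and a compact set
  $C \subseteq \cG \setminus \ol{X}$ such that every conjugate of $\Lambda$ over
  a point of $V$ meets $C$.
\end{lemma}
\begin{proof}
  Given $V$ and $C$, take $x \in V$.  Conjugates converging to a subgroup
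  $H \leq \cG_x^x$ eventually meet $V$, hence lie over $V$, hence meet $C$.  So
  $H$ meets $C$ and is not contained in $\ol{X}$.

  Suppose there is no such pair, and let $x \in X$.  For each pair $(V,C)$ with
  $x \in V$, choose a conjugate over a point of $V$ that misses $C$.  Direct the
  pairs by shrinking $V$ and enlarging $C$, and pass to a universal subnet
  $(H_i)$.  Let $H$ be the set of those $g \in \cG$ each of whose neighbourhoods
  eventually meets $H_i$.  The units of the $H_i$ converge to $x$ in the
  Hausdorff space $X$, so $x \in H \subseteq \cG_x^x$.  By continuity of the
  groupoid operations, $H$ is a subgroup.  An open set meeting $H$ eventually
  meets $H_i$.  A compact set missing $H$ is covered by finitely many open sets
  which, by universality, eventually miss $H_i$.  Thus $H_i \to H$.  Finally
  $H \subseteq \ol{X}$, as every point outside $\ol{X}$ has a compact
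  neighbourhood in $\cG \setminus \ol{X}$.
\end{proof}

\section{A minimal convex bundle of means}
\label{sec:bundle}

In this section we construct the $\cG$-set $Y$ which takes the place of the
Furstenberg boundary.  We show that states can be concentrated at its points,
and that $\Cess(\cG)$ acts on $\ell^2(Y)$.

\begin{definition}
  A \emph{convex bundle} is a $\cG$-invariant subset $\Sigma$ of $\cS(\Omega)$
  or $\cM(\Omega)$ such that $\Sigma^x$ is non-empty and convex for all
  $x \in X$, and $\Sigma^V$ is compact for all compact $V \subseteq X$.  A
  \emph{morphism} is a continuous equivariant map that is affine on fibres.
\end{definition}

For example, $\cS(\Omega)$ is a convex bundle whenever $p(\Omega)$ is dense in
$X$.  Indeed, if $p(\omega_i) \to x$, then any cluster point of the vector
states of the $\delta_{\omega_i}$ lies over $x$.

The means $m \in \cM(\cG)$ satisfying
\begin{equation}
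  \label{eq:meagre}
  m(r^{-1}(N)) = 0 \quad\text{for every meagre } N \subseteq X
\end{equation}
also form a convex bundle.  The condition is closed and convex.  It is invariant
because bisections act on $X$ by homeomorphisms between open sets.  To find such
a mean over $x$, take the limit along an ultrafilter on $X \subseteq \cG$ that
contains all neighbourhoods of $x$ and all comeagre sets.  Such an ultrafilter
exists by Baire's theorem.

By compactness, the intersection of a chain of convex bundles is a convex
bundle.  Using Zorn's lemma, \emph{we fix a minimal convex bundle
$K \subseteq \cM(\cG)$ of means satisfying \eqref{eq:meagre}}, and put
\[
  Y = \{m \in K \mid m \text{ is an extreme point of } K^{p(m)}\}.
\]
This set is $\cG$-invariant, and $p(Y) = X$ by the Krein--Milman theorem.  The
image of a convex bundle under a morphism is a convex bundle, so \emph{every
morphism from a convex bundle to $K$ is surjective}.  We also fix points
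$k_x \in K^x$ for $x \in X$, and with them the equivariant map
\[
  \kappa_0 \colon \cG \to K, \qquad \kappa_0(g) = g k_{s(g)}.
\]

Let now $\Omega$ be any $\cG$-set with an equivariant map
$\kappa \colon \Omega \to K$.  For $\Omega = \cG$ we always take
$\kappa = \kappa_0$, and for $\Omega \subseteq K$ the inclusion.  We say that a
state or mean $\vphi$ \emph{concentrates at} $m \in K$ if
$\vphi(\kappa^{-1}(W)) = 1$ for every neighbourhood $W$ of $m$ in $K$.  It then
lies over $p(m)$.

\begin{lemma}
  \label{lem:barycentre}
  For $f \in \ell^\infty(\cG)$ define $\hat f \in \ell^\infty(\Omega)$ by
  $\hat f(\omega) = \kappa(\omega)(f)$.  The formula
  $\beta(\vphi)(f) = \vphi(\hat f)$ defines morphisms $\beta$ from $\cS(\Omega)$
  and from $\cM(\Omega)$ to $K$.  If $\beta(\vphi) \in Y$, then $\vphi$
  concentrates at $\beta(\vphi)$.
\end{lemma}
\begin{proof}
  We use two standard facts \cite[Section 1]{Phe01}: a Radon probability measure
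  on a compact convex set has its barycentre in that set, and it is a Dirac
  measure if the barycentre is an extreme point.

  Let $\vphi$ lie over $x$.  On the compact space $P$ of all means on $\cG$,
  define a Radon probability measure $\nu$ by
  $\int \Phi \,\mathrm{d}\nu = \vphi(\Phi \circ \kappa)$ for
  $\Phi \in \mathrm{C}(P)$.  For each compact neighbourhood $V$ of $x$ we have
  $\vphi(\Omega^V) = 1$, so $\nu$ is supported in the compact set $K^V$.  Hence
  $\nu$ is supported in $K^x$.  Its barycentre is $\beta(\vphi)$, which
  therefore belongs to $K^x$.  If $\beta(\vphi) = m \in Y$, then
  $\nu = \delta_m$, and $\vphi$ concentrates at $m$ by Urysohn's lemma.

  Clearly $\beta$ is continuous and affine on fibres.  The functions
  $v_U^* \hat f v_U$ and $\widehat{v_U^* f v_U}$ both take the value
  $\kappa(U\omega)(f)$ at $\omega \in \Omega^{s(U)}$.  So $\beta$ is equivariant.
\end{proof}

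\begin{proposition}
  \label{prop:concentration}
  Let $m \in Y$.
  \begin{enumerate}
  \item[(i)] Every convex bundle $\Sigma \subseteq \cS(\Omega)$ contains a state
    that concentrates at $m$.
  \item[(ii)] As a mean on $\cG$, the point $m$ itself concentrates at $m$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The morphism $\beta \colon \Sigma \to K$ is surjective, so (i) follows from
  Lemma~\ref{lem:barycentre}.  For $\Omega = \cG$, the morphism
  $\frac12(\mathrm{id} + \beta) \colon K \to K$ is surjective too.  Write
  $m = \frac12(m' + \beta(m'))$.  Since $m$ is extreme, $m' = \beta(m') = m$,
  and (ii) follows from the same lemma.
\end{proof}

A state concentrated at $m$ sees only the stabiliser of $m$.

\begin{lemma}
  \label{lem:support}
  Let $\vphi \in \cS(\Omega)$ concentrate at $m \in K$, and let $u \in \Cc(U)$.
  Then
  \[
    \vphi(\pi_\Omega(u)) =
    \begin{cases}
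      u(h)\,\vphi(v_U) & \text{if } U \cap \Stab(m) = \{h\}, \\
      0 & \text{if } U \cap \Stab(m) = \emptyset.
    \end{cases}
  \]
\end{lemma}
\begin{proof}
  Put $x = p(m)$.  By \eqref{eq:module} we have
  $\vphi(\pi_\Omega(u)) = u_0(x)\vphi(v_U)$.  This proves the claim unless
  $x \in s(U)$ and $Um \neq m$.  In that case $m$ has a neighbourhood
  $W \subseteq K^{s(U)}$ with $UW \cap W = \emptyset$.  For
  $A = \kappa^{-1}(W)$ we get $\one_A v_U \one_A = 0$, so $\vphi(v_U) = 0$ by
  \eqref{eq:cs}.
\end{proof}

\begin{proposition}
  \label{prop:representation}
  The representation $\pi_Y$ defines a representation of $\Cess(\cG)$, which is
  injective on $\Co(X)$.
\end{proposition}
\begin{proof}
  Let $m \in Y$, take $(\eta_i)$ as in Lemma~\ref{lem:day}, and let $\psi$ be a
  cluster point of the vector states on $\cB(\ell^2(\cG))$ given by
  $\xi_i = \eta_i^{1/2}$.  Then $\psi$ extends $m$, so it concentrates at $m$ by
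  Proposition~\ref{prop:concentration}(ii).  If $U$ meets $\Stab(m)$, then
  $\|v_U\xi_i - \xi_i\|_2^2 \leq \|v_U\eta_i - \eta_i\|_1 \to 0$, whence
  $\psi(v_U) = 1$.  By Lemma~\ref{lem:support}, $\psi$ agrees with $\chi_m$ on
  $\cC(\cG)$.

  Let $a \in J$, so that $N = \{x \in X \mid a\delta_x \neq 0\}$ is meagre.
  Since $a$ commutes with right translations,
  $\|a\delta_g\| = \|a\delta_{r(g)}\|$ for all $g \in \cG$.  Thus $a\one_A = 0$
  for $A = \cG \setminus r^{-1}(N)$, and $\psi(a) = 0$ by \eqref{eq:meagre} and
  \eqref{eq:cs}.  So $\chi_m$ comes from a state on $\Cess(\cG)$, and
  Remark~\ref{rem:gns} applies.  Injectivity on $\Co(X)$ follows from
  $p(Y) = X$.
\end{proof}

\section{Characterisations of the ideal intersection property}
\label{sec:main}

We now state the main result.  Its implications are proved in the two
propositions and the lemma that follow it.

\begin{theorem}
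  \label{thm:main}
  Let $\cG$ be an \'etale groupoid with locally compact Hausdorff unit space,
  and consider the following statements.
  \begin{enumerate}
  \item[(i)] $\Cess(\cG)$ has the ideal intersection property.
  \item[(ii)] No relatively amenable section of isotropy groups is essentially
    confined.
  \item[(iii)] No amenable section of isotropy groups is essentially confined.
  \end{enumerate}
  Then (i) and (ii) are equivalent, and they imply (iii).  If countably many
  open bisections cover $\cG$, then all three are equivalent.
\end{theorem}

\begin{proposition}
  \label{prop:forward}
  If some relatively amenable section $\Lambda = (H_x)_{x \in \fX}$ is
  essentially confined, then $\pi_Y$ is not faithful on $\Cess(\cG)$.
\end{proposition}
\begin{proof}
  We first find a bisection disjoint from $X$ that fixes a non-empty open subset
  of $Y$ pointwise.  Let $Z \subseteq K$ be the invariant set of points whose
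  stabiliser contains a conjugate of $\Lambda$.  Each $H_x$ fixes a point of
  $\cM(\cG)^x$, and hence also its image in $K^x$ under $\beta$.  So
  $p(Z) \supseteq \fX$ is dense, and $\cS(Z)$ is a convex bundle.  By
  Proposition~\ref{prop:concentration}(i), applied to this bundle, every
  neighbourhood of a point of $Y$ meets $Z$.  That is, $Y \subseteq \ol{Z}$.

  Take $V$ and $C$ as in Lemma~\ref{lem:confined}.  Cover $C$ by compact sets
  $C_1, \dots, C_n$, where $C_j$ lies in an open bisection $U_j$ disjoint from
  $X$.  The closed sets
  \[
    D_j = \{z \in K^{s(C_j)} \mid U_j z = z\}
  \]
  cover $Z^V$, so they cover the non-empty open subset $Y^V$ of $Y$.  Hence some
  $D_j$ contains a non-empty open subset $W$ of $Y$.  Choose $w \in \Cc(U_j)$
  equal to $1$ on $C_j$.  Then
  \begin{equation}
    \label{eq:fixed}
    w|_X = 0 \qquad\text{and}\qquad \pi_Y(w)\one_W = \one_W.
  \end{equation}

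  Now suppose that $\pi_Y$ is faithful.  We claim that
  \[
    \Sigma = \{\vphi \in \cS(Y) \mid \vphi(\pi_Y(a)) = 0
    \text{ for all } a \in \cC(\cG) \text{ with } a|_X = 0\}
  \]
  is a convex bundle.  The condition is closed and convex.  It is invariant by
  \eqref{eq:action}, because $a|_X = 0$ implies $(u^*au)|_X = 0$ for
  $u \in \Cc(U)$.  For $x \in X$, consider the state
  $a \mapsto k_x(E(a) \circ r)$ on $\Cred(\cG)$.  It restricts to evaluation at
  $x$ on $\Co(X)$, and it vanishes on $J$ by \eqref{eq:meagre}, since
  $|E(a)|^2 \leq E(a^*a)$.  By faithfulness it defines a state on
  $\pi_Y(\Cess(\cG))$.  Any extension to a state on $\cB(\ell^2(Y))$ belongs to
  $\Sigma^x$, which proves the claim.

  By Proposition~\ref{prop:concentration}(i), some $\vphi \in \Sigma$
  concentrates at a point of $W$.  Then \eqref{eq:cs} and \eqref{eq:fixed} give
  the contradiction
  \[
    0 = \vphi(\pi_Y(w)) = \vphi(\pi_Y(w)\one_W) = \vphi(W) = 1. \qedhere
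  \]
\end{proof}

\begin{proposition}
  \label{prop:reverse}
  Let $\fX \subseteq X$ be dense and choose $m_x \in Y^x$ for $x \in \fX$.  If
  the section $\Lambda = (\Stab(m_x))_{x \in \fX}$ is not essentially confined,
  then $\Cess(\cG)$ has the ideal intersection property.
\end{proposition}
\begin{proof}
  It suffices to show that every closed ideal $I$ of $\Cred(\cG)$ with
  $I \cap \Co(X) = 0$ is contained in $J$.  The set
  \[
    \Sigma = \{\vphi \in \cS(\cG) \mid \vphi(I) = 0\}
  \]
  is a convex bundle.  Indeed, it is invariant by \eqref{eq:action}.  To find a
  point of $\Sigma^x$, extend evaluation at $x$ from $\Co(X)$ to a state on
  $\Cred(\cG)/I$, pull it back to $\Cred(\cG)$, and extend it to
  $\cB(\ell^2(\cG))$.

  Let $a \in I$ and $\veps > 0$.  Choose $b = u_1 + \dots + u_n$ with
  $u_j \in \Cc(U_j)$ and $\|a - b\| \leq \veps$.  Removing from $X$ the
  boundaries of its open subsets $U_j \cap X$ leaves a dense open set
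  $O \subseteq X$, on which $b$ is continuous.  We claim that $|b| \leq \veps$
  on $O$.

  Otherwise there is a non-empty open set $V' \subseteq O$ on which
  $|b| > \veps$, and such that each $U_j$ either contains $V'$ or is disjoint
  from it.  Let $V \subseteq V'$ be compact with non-empty interior, and put
  \[
    C = \bigcup_{j \,:\, U_j \cap V' = \emptyset} \supp(u_j) \cap s^{-1}(V),
  \]
  where the support of $u_j$ is taken in $U_j$.  This set is compact.  It misses
  $\ol{X}$, because the corresponding open sets $U_j \cap s^{-1}(V')$ miss $X$.
  By Lemma~\ref{lem:confined}, some conjugate of $\Lambda$ over a point
  $y \in V$ misses $C$.  This conjugate is $\Stab(m)$ for some $m \in Y^y$.

  Take $\vphi \in \Sigma$ concentrated at $m$, using
  Proposition~\ref{prop:concentration}(i), and apply Lemma~\ref{lem:support}.
  If $U_j \cap V' = \emptyset$, then $u_j$ vanishes on $\Stab(m)$, so
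  $\vphi(u_j) = 0 = u_j(y)$.  If $V' \subseteq U_j$, then $v_{U_j}$ is the
  identity on $\ell^2(\cG^{V'})$, so $\vphi(v_{U_j}) = 1$ and again
  $\vphi(u_j) = u_j(y)$.  Therefore
  \[
    |b(y)| = |\vphi(b)| = |\vphi(b - a)| \leq \veps,
  \]
  contrary to the choice of $V'$.  This proves the claim.

  It follows that $|E(a)| \leq 2\veps$ on a dense open set.  Letting $\veps$ run
  through a null sequence, we see that $E(a)$ vanishes outside a meagre set.
  The same applies to $a^*a \in I$, so $a \in J$.
\end{proof}

The next lemma is the only place where countability is needed.

\begin{lemma}
  \label{lem:generic}
  Suppose that a countable family $\cU$ of open bisections covers $\cG$.  Then
  there is a comeagre set $\fX \subseteq X$ such that for $x \in \fX$ every
  relatively amenable subgroup of $\cG_x^x$ is amenable.
\end{lemma}
\begin{proof}
  Let $\cF \subseteq \cU$ be finite and $n \geq 1$.  For a finitely supported
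  function $\eta$ on $\cG$ write
  $d_\cF(\eta) = \sum_{U \in \cF} \|v_U\eta - \eta\|_1$.  Let $T_\cF$ be the set
  of $y \in X$ such that every $U \in \cF$ meets $\cG_y^y$.  It is closed in the
  open set $\bigcap_{U \in \cF} s(U)$.  Let $T_{\cF,n}$ be the set of
  $y \in T_\cF$ for which there is a finitely supported probability measure
  $\eta$ on $\cG^y$ with $d_\cF(\eta) < 1/n$.

  We check that $T_{\cF,n}$ is open in $T_\cF$.  Given $y$ and $\eta$, choose an
  open bisection $B_g$ around each $g \in \cG^y$, and let $\sigma_z(g)$ be its
  element with range $z$, for $z \in r(B_g)$.  For $U \in \cF$, the set
  $UB_g \cap B_{Ug}$ is an open neighbourhood of $Ug$.  So for all $z \in T_\cF$
  near $y$ we have $U\sigma_z(g) = \sigma_z(Ug)$ whenever $U \in \cF$ and
  $g \in \supp\eta$.  Push-forward does not increase $\ell^1$-norms, so
  $d_\cF((\sigma_z)_*\eta) \leq d_\cF(\eta)$ and $z \in T_{\cF,n}$.

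  Thus the countably many sets $T_\cF$ and $T_{\cF,n}$ are locally closed, and
  their boundaries are nowhere dense.  Let $\fX$ be the complement of the union
  of these boundaries.

  Let $x \in \fX$ and let $H \leq \cG_x^x$ fix $m \in \cM(\cG)^x$.  Take
  $n \geq 1$ and a finite set $\cF \subseteq \cU$ of bisections meeting $H$.
  Then $x \in T_\cF$, so every small enough neighbourhood $V$ of $x$ lies in
  $T_\cF$.  Since $m(\cG^V) = 1$, Lemma~\ref{lem:day} provides $\eta$ with
  $d_\cF(\eta) < \eta(\cG^V)/n$.  The bisections in $\cF$ fix $V$ pointwise, so
  the restrictions $\eta^y$ of $\eta$ to the fibres $\cG^y$ satisfy
  \[
    \sum_{y \in V} d_\cF(\eta^y) \leq d_\cF(\eta)
    < \frac1n \sum_{y \in V} \|\eta^y\|_1.
  \]
  Normalising a suitable $\eta^y$ shows that $V$ meets $T_{\cF,n}$.  Hence $x$
  lies in the closure of $T_{\cF,n}$, and so in $T_{\cF,n}$ itself.  As $\cF$
  and $n$ were arbitrary, the free action of $H$ on $\cG^x$ has almost invariant
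  probability measures.  By Reiter's criterion, $H$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If (i) holds, then $\pi_Y$ is faithful by
  Proposition~\ref{prop:representation}, and Proposition~\ref{prop:forward}
  gives (ii).  Stabilisers of points of $Y$ are relatively amenable by
  definition, so (ii) implies (i) by Proposition~\ref{prop:reverse} with
  $\fX = X$.  Amenable subgroups are relatively amenable, so (ii) implies (iii).
  Under the countability assumption, (iii) implies (i) by
  Proposition~\ref{prop:reverse} with the dense set $\fX$ of
  Lemma~\ref{lem:generic}.
\end{proof}

The following well-known fact completes the proof of Theorems~\ref{thmA}
and~\ref{thmC}.

\begin{proposition}
  \label{prop:simple}
  The algebra $\Cess(\cG)$ is simple if and only if it has the ideal
  intersection property and $\cG$ is minimal.
\end{proposition}
\begin{proof}
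  Suppose that $\Cess(\cG)$ is simple.  The ideal intersection property is then
  clear.  For $m \in Y^x$, the subrepresentation of $\pi_Y$ on $\ell^2(\cG m)$
  is non-zero, hence faithful.  It annihilates every $f \in \Co(X)$ vanishing on
  the orbit of $x$, so this orbit is dense.

  Conversely, a non-zero closed ideal intersects $\Co(X)$ in $\Co(O)$ for some
  non-empty open set $O$.  This set is invariant, because for $f \in \Co(O)$ and
  $u \in \Cc(U)$ the function $ufu^* \in \Co(O)$ takes the value
  $|u(g)|^2 f(s(g))$ at $r(g)$, for $g \in U$.  By minimality $O = X$, so the
  ideal contains the image of $\Co(X)\cC(\cG) = \cC(\cG)$, which is dense.
\end{proof}

\begin{remark}
  Statements (ii) and (iii) of Theorem~\ref{thm:main} coincide if all isotropy
  groups are amenable.  They also coincide for transformation groupoids
  $\Gamma \ltimes X$.  Indeed, a mean fixed by $H$ pushes forward along
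  $\Gamma \ltimes X \to \Gamma$ to an $H$-invariant mean on $\Gamma$, so $H$ is
  amenable.  Thus no countability is needed for groups and their actions, the
  settings of \cite{Ken20,Kaw17}.
\end{remark}

\section{A counterexample without countability}
\label{sec:example}

In this section we prove Theorem~\ref{thmB}.  We build a continuous family of
groups, each a free product, in which any finitely many generators generate a
solvable group at all but finitely many points.

\begin{theorem}
  \label{thm:example}
  There is a minimal Hausdorff \'etale groupoid $\cG$ over the Cantor set such
  that $\Cred(\cG)$ is not simple, although every isotropy group is
  \Cstar-simple and no amenable section of isotropy groups is essentially
  confined.
\end{theorem}

Let $X$ be the ring of $2$-adic integers and put $B_k(x) = x + 2^kX$.  Let $\FF$
be the free group on generators $t_z$, $z \in X$.  For $T \subseteq X$, let
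$\FF_T$ be the subgroup generated by the $t_z$ with $z \in T$.  Writing
$L^{(k)}$ for the $k$-th derived subgroup of a group $L$, we define
\[
  R_x = \text{the normal closure in } \FF \text{ of }
  \bigcup_{k \geq 1} (\FF_{X \setminus B_k(x)})^{(k)},
  \qquad N_x = \FF/R_x.
\]
Since $R_x \subseteq \FF^{(1)}$, every $t_z$ has infinite order in $N_x$.

\begin{lemma}
  \label{lem:family}
  The groups $N_x$ have the following properties.
  \begin{enumerate}
  \item[(i)] Each $N_x$ is the free product of an infinite group with $\ZZ$.
  \item[(ii)] If $T$ is finite and $x \notin T$, then the image of $\FF_T$ in
    $N_x$ is solvable.
  \item[(iii)] For every $w \in \FF$, the set $\{x \in X \mid w \in R_x\}$ is
    clopen.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The generator $t_x$ occurs in none of the defining relations of $N_x$, which
  gives (i).  In (ii), $T$ is disjoint from $B_k(x)$ for large $k$.

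  For (iii), choose a finite set $T$ with $w \in \FF_T$ and put
  $R_x^T = R_x \cap \FF_T$.  Applying the retraction $\FF \to \FF_T$ that kills
  the other generators, we see that $R_x^T$ is the normal closure in $\FF_T$ of
  the groups $(\FF_{T \setminus B_k(x)})^{(k)}$, $k \geq 1$.  Fix $x$, and let
  $n$ be so large that $T \setminus B_n(x) = T \setminus \{x\}$.  Then the terms
  with $k \leq n$ already generate $R_x^T$ as a normal subgroup.  For
  $y \in B_n(x)$ and $k \leq n$ we have $B_k(y) = B_k(x)$, so
  \[
    R_x^T \subseteq R_y^T \subseteq R_x^T\,\FF_T^{(n)}
    \qquad\text{for all } y \in B_n(x).
  \]
  The group $Q = \FF_T/R_x^T$ is either solvable or of the form $L * \ZZ$ with
  $L$ solvable.  The kernel of $L * \ZZ \to L$ is free, and the derived series
  of a free group has trivial intersection.  So $\bigcap_n Q^{(n)}$ is trivial
  in both cases, that is, $\bigcap_n R_x^T\FF_T^{(n)} = R_x^T$.  Hence, for $n$
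  large and $y \in B_n(x)$, we have $w \in R_y$ if and only if $w \in R_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $\Gamma = \FF \rtimes \ZZ$, where $1 \in \ZZ$ sends $t_z$ to $t_{z+1}$.
  It acts on $X$ through the translation action of $\ZZ$, which is free and
  minimal.  We have $\gamma R_x \gamma^{-1} = R_{\gamma x}$ for
  $\gamma \in \Gamma$.  So $\{(w,x) \mid w \in R_x\}$ is a normal subgroupoid of
  the isotropy of $\Gamma \ltimes X$, and it is clopen by
  Lemma~\ref{lem:family}(iii).  The quotient $\cG$ is therefore a minimal
  Hausdorff \'etale groupoid, with isotropy groups $\cG_x^x = N_x$.  It is
  covered by the compact open bisections
  $U_\gamma = \{[\gamma,x] \mid x \in X\}$.

  \emph{No amenable section is essentially confined.}  By the theorem of
  Paschke--Salinas \cite{PS79}, a free product of two non-trivial groups, not
  both of order two, is \Cstar-simple.  So every $N_x$ is \Cstar-simple.  Let
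  $(H_x)_{x \in \fX}$ be an amenable section, $V \subseteq X$ a non-empty open
  set and $C \subseteq \cG \setminus X$ a compact set.  Take
  $x \in V \cap \fX$.  The set $C \cap N_x$ is finite and does not contain the
  identity.  By Kennedy's theorem \cite{Ken20}, which is also
  Theorem~\ref{thm:main} for the group $N_x$, some conjugate of $H_x$ in $N_x$
  misses it.  By Lemma~\ref{lem:confined}, the section is not essentially
  confined.

  \emph{The algebra $\Cred(\cG)$ is not simple.}  Consider the $\cG$-set $X$ and
  its functionals $\chi_y(a) = \sum_{h \in N_y} a(h)$.  Every $a \in \cC(\cG)$
  is a finite sum of functions $a_\gamma \in \mathrm{C}(U_\gamma)$, and
  \[
    \chi_y(a) = \sum_{\gamma \in \FF} a_\gamma([\gamma,y])
  \]
  is continuous in $y$.  Choose a finite set $T$ such that $\FF_T$ contains all
  $\gamma \in \FF$ with $a_\gamma \neq 0$.  For $y \notin T$, the restriction of
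  $a$ to $N_y$ is supported in a solvable subgroup, by
  Lemma~\ref{lem:family}(ii).  The normalised indicator functions
  $\xi_i \in \ell^2(\cG)$ of F{\o}lner sets of that subgroup satisfy
  $\langle a\xi_i, \xi_i \rangle \to \chi_y(a)$.  Hence
  $|\chi_y(a)| \leq \|a\|$ for $y \notin T$, and by continuity for all $y$.  So
  each $\chi_y$ extends to a state, and by Remark~\ref{rem:gns}, $\pi_X$ extends
  to a unital representation of $\Cred(\cG) = \Cess(\cG)$.  Its kernel contains
  the non-zero element $\one_X - \one_{U_{t_0}}$.
\end{proof}

\begin{remark}
  \label{rem:gap}
  The groups $N_x$ are not amenable, but they are relatively amenable.  Indeed,
  an extension of $\chi_x$ to a state on $\cB(\ell^2(\cG))$ lies over $x$ and
  takes the value $1$ on the unitaries $v_{U_w}$, $w \in \FF$.  So its
  restriction to $\ell^\infty(\cG)$ is fixed by $N_x$.

  This explains the conflict with \cite{KKLRU}.  The proof of Proposition 6.6
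  there constructs a mean on $\cG_x$ that is fixed, in the sense of
  Section~\ref{sec:states}, by the stabiliser of a boundary point over $x$.  It
  then concludes that the stabiliser is amenable.  But the stabiliser acts as a
  group only on the arrows with range exactly $x$, and the mean may give these
  no mass.  What that argument proves is relative amenability.
\end{remark}

\begin{remark}
  One can run the construction with the generators $t_z$, $z \in \ZZ$, alone.
  The groupoid is then second countable, Lemma~\ref{lem:family}(i) holds for
  $x \in \ZZ$, and the rest of that lemma and the proof of non-simplicity are
  unchanged.  So for second countable minimal Hausdorff groupoids with compact
  unit space, one \Cstar-simple isotropy group does not force $\Cred(\cG)$ to be
  simple.  This answers a question left open in the introduction of
  \cite{Bol26}.
\end{remark}

\end{document}
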